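\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\renewcommand{\H}{\mathscr{H}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\tG}{\mathscr{G}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\dH}{\mathrm{d}^{\mathscr{H}}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Span}{Span}
\def\phi{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Twistorial harmonic morphisms: a short proof]{A short proof of the classification of twistorial harmonic morphisms with one-dimensional fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\section*{Abstract}
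\begin{quote}
{\footnotesize
Pantilie and Wood showed that a twistorial harmonic morphism from a real-analytic Riemannian four-manifold to a three-manifold belongs, up to conformal changes, to one of four types. We prove this directly from the definitions. One Lie bracket gives the \emph{generalised monopole equation}, and the closedness of a single one-form is enough to solve it. The normal forms are obtained around every point of the domain.}
\end{quote}

\section*{Introduction}

A map between Riemannian manifolds is a \emph{harmonic morphism} if composition with it takes local harmonic functions to harmonic functions (see \cite{BaiWoo}). Among those with one-dimensional fibres there are two standard families, the Killing type \cite{Bry} and the warped-product type \cite{BaiEel}. A third family, governed by the Beltrami fields equation, appears on Einstein four-manifolds \cite{Pan-4to3}, \cite{PanWoo-exm}. Pantilie and Wood observed that, in dimension four, all three consist of \emph{twistorial maps}. They proved \cite[Theorem 6.3]{PanWoo-sd} that a twistorial harmonic morphism from dimension four to dimension three belongs to one of these families or to a fourth, related to a construction of Calderbank \cite{Cal-sds}.

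Most of the work in their proof goes into showing that twistoriality is equivalent to a generalised monopole equation. They construct conformal partial connections with torsion on the horizontal distribution, and characterise these by means of null geodesics \cite[Proposition 5.2]{PanWoo-sd}. From this they obtain a twistorial form of a theorem of Calderbank, which they then compare with the formula for the tension field \cite[Theorem 5.3, Corollary 5.10]{PanWoo-sd}. Twistorial maps in these dimensions were studied further in \cite{LouPan}, \cite{LouPan-II} and \cite{BaiPan}, but we know of no later proof of the classification. The proof below needs no partial connections, null geodesics, second fundamental forms or tension fields.

In Section \ref{s:facts} we fix the notation and recall Bryant's normal form.

In Section \ref{s:monopole} we obtain the monopole equation (Proposition \ref{prop:m}). We take a field of degenerate planes on the codomain which is parallel at one point, and lift it to a field of anti-self-dual planes on the domain. Twistoriality says that the lift is involutive over that point, and this is decided by one bracket. The two vector fields involved are modelled on the Lax pairs of twistor theory (see \cite{MasWoo}, \cite{DuMaTo}, \cite{Cal-ibg}). The identification of the twistor bundles behind the lift is also the basis of Gauduchon's proof of the Jones--Tod correspondence \cite{JonTod}, presented in \cite{Cal-sds}. Testing twistoriality on sections which are parallel at a point is a known device (see, for example, \cite[\S3]{Pan-class}). It is the combination of these ideas that removes the computation; compare \cite[Remark 5.4(2)]{PanWoo-sd}, where a lengthy null-tetrad calculation is mentioned as an alternative route.

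In Section \ref{s:class} we solve the equation and prove the classification (Theorem \ref{thm:main}), followed by its version for self-dual manifolds (Corollary \ref{cor:sd}). The functions $w$ and $a$ used there, and the final substitutions, are those of \cite{PanWoo-sd}. We shorten the argument by reading off the constancy of $a$ from one exterior derivative. We also show that $w$ vanishes either everywhere or nowhere when the horizontal distribution is nonintegrable, so that no points have to be discarded.

\section{Preliminaries on harmonic morphisms from dimension four to dimension three} \label{s:facts}

Manifolds are connected, and all manifolds, maps, metrics and connections are real-analytic. Throughout, $\phi:(M^4,g)\to(N^3,h)$ is a surjective submersion with connected fibres, $M$ is oriented and $N$ is orientable. This is the setting of \cite[Corollary 5.10]{PanWoo-sd}, and locally any submersion is of this kind. A form on $M$ is \emph{basic} if it is pulled back from $N$, and we omit the symbol $\phi^*$. We choose an orientation of $N$, with volume form $v_h$ and Hodge operator $*$.

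Let $\H=(\ker\dif\phi)^\perp$. The map $\phi$ is \emph{horizontally conformal} if and only if we can write
\begin{equation} \label{e:g}
g=\pm\bigl(u\,h+u^{-1}\theta^2\bigr)\;,\qquad u\,\theta\wedge v_h>0\;,
\end{equation}
where $u$ is a nowhere zero function, $\pm$ is its sign, and $\theta$ is a one-form with kernel $\H$. The dilation of $\phi$ is $|u|^{-1/2}$. The pair $(u,\theta)$ is unique up to an overall sign, and if the orientation of $N$ is reversed we may replace it by $(u,-\theta)$. Let $V$ be the vertical vector field with $\theta(V)=1$, and put
$$\Omega=\dif\theta\;,\qquad \dH f=\dif f-V(f)\,\theta\;.$$
As $\Lie_V\theta=\iota_V\Omega$ and $\Omega$ is closed, $\Lie_V\theta=0$ if and only if $\Omega$ is basic.

Every harmonic morphism is horizontally conformal at its regular points \cite{Fug}, \cite{Ish}. The remaining condition is the following.

\begin{prop}[\cite{Bry}] \label{prop:Bry}
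A horizontally conformal submersion $\phi$ is a harmonic morphism if and only if\/ $\Omega$ is basic.
\end{prop}
\begin{proof}
We may take $u>0$. For a local function $f$ on $N$, \eqref{e:g} gives $*_g\dif f=-\theta\wedge*\dif f$. So, if $f$ is harmonic on $N$, then $\dif{*_g}\dif f=-\theta\wedge\iota_V\Omega\wedge*\dif f$. The differentials of local harmonic functions span each cotangent space of $N$, and the result follows.
\end{proof}

For a positive function $k$ on $N$ and a constant $\kappa\neq0$, the substitution
\begin{equation} \label{e:change}
(g,\,h,\,u,\,\theta)\longmapsto\bigl(|\kappa|k\,g,\;k^2h,\;\kappa u/k,\;\kappa\theta\bigr)
\end{equation}
preserves \eqref{e:g} and takes harmonic morphisms to harmonic morphisms. We call it a \emph{rescaling}.

\begin{rem} \label{rem:rescale}
If $f$ and $k$ are positive basic functions, then replacing $(g,h)$ by $(fg,k^2h)$ multiplies $\theta$ by $f/k$. For a harmonic morphism, the new form $\Omega$ is basic only when $f/k$ is constant. Thus the rescalings are precisely the conformal changes, with factors constant along the fibres, under which $\phi$ remains a harmonic morphism.
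\end{rem}

\section{Twistorial maps and the monopole equation} \label{s:monopole}

Let $D$ be a \emph{Weyl connection} on $N$, that is, a torsion-free connection with $Dh=-2\alpha\otimes h$ for some one-form $\alpha$. This form is the \emph{Lee form} of $D$; it determines $D$, and a rescaling changes it to $\alpha-\dif\log k$. In this section $\phi$ is horizontally conformal, and all objects are replaced by the germs of their complexifications.

Let $P\to M$ be the bundle of anti-self-dual null planes, and let $Q\to N$ be the bundle of planes on which $h$ is degenerate. Both have projective lines as fibres. They carry connections induced by the Levi-Civita connection $\nabla$ of $g$ and by $D$, respectively. For $p\in P$, let $\F_p\subseteq T_pP$ be the lift of the plane $p$ by the connection; define $\tG_q\subseteq T_qQ$, for $q\in Q$, in the same way.

We use the same letter for a vector on $N$ and for its lift to $\H$. If $(E_1,E_2,E_3)$ is a positive orthonormal basis of $T_{\phi(x)}N$, then $(uV,E_1,E_2,E_3)$ is a positive conformal basis of $T_xM$. The elements of $P_x$ are the planes
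\begin{equation} \label{e:p}
p=\Span(E_1+\ii\,uV,\;E_2+\ii E_3)
\end{equation}
obtained from such bases. Since $\dif\phi(p)=\Span(E_1,E_2+\ii E_3)$ is degenerate, $\dif\phi$ induces a map $\Phi:P\to Q$. Its restriction $P_x\to Q_{\phi(x)}$ is biholomorphic: the inverse sends $q$ to the unique anti-self-dual plane containing the lift to $\H$ of the null line $q^\perp$.

\begin{defn}[{\cite[Definition 4.3 and \S5]{PanWoo-sd}}]
The map $\phi$ is \emph{$(-)$twistorial with respect to $D$} if $\dif\Phi(\F_p)\subseteq\tG_{\Phi(p)}$ for every $p\in P$.
\end{defn}

\begin{prop}[{cf.\ \cite[Corollary 5.10]{PanWoo-sd}}] \label{prop:m}
A harmonic morphism $\phi$ is $(-)$twistorial with respect to $D$ if and only if
\begin{equation} \label{e:m}
\dH u-u\,\alpha=*\Omega\;.
\end{equation}
\end{prop}
\begin{proof}
Let $p_0\in P_x$ be given by \eqref{e:p}, and let $y=\phi(x)$. By parallel transport along the rays of a chart, extend $(E_j)$ to a conformal frame $(X_j)$ near $y$ with $DX_j=0$ at $y$. Let $r$ be the common length of the $X_j$, with $r(y)=1$. At $y$ we have $\dif r=-\alpha$ and, as $D$ is torsion-free, $[X_j,X_l]=0$. The vector fields
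$$Z=X_1+\ii\,ruV\;,\qquad Y=X_2+\ii X_3$$
span a local section $p$ of $P$ through $p_0$. Moreover, $\Phi\circ p=q\circ\phi$, where the section $q=\Span(X_1,Y)$ of $Q$ is parallel at $y$. We claim that
\begin{equation} \label{e:claim}
\dif\Phi(\F_{p_0})\subseteq\tG\quad\Longleftrightarrow\quad[Z,Y]_x\in p_0\;.
\end{equation}

Let $S\in p_0$, and let $\widetilde S\in\F_{p_0}$ be its lift. As $q$ is parallel at $y$, the vector $\dif\Phi(\dif p(S))=\dif q(\dif\phi(S))$ lies in $\tG$. The difference $\widetilde S-\dif p(S)$ is tangent to $P_x$, and $\dif\Phi$ maps no nonzero vector tangent to $P_x$ into $\tG$. Hence $\dif\Phi(\widetilde S)\in\tG$ if and only if $\widetilde S=\dif p(S)$, that is, if and only if $\nabla_SZ$ and $\nabla_SY$ lie in $p_0$. Since $p_0=p_0^\perp$ and $g(Z,Z)=g(Y,Y)=g(Z,Y)=0$, this amounts to $g(\nabla_SZ,Y)=0$. But
$$g(\nabla_SZ,Y)=-g([Z,Y],S)\;,$$
as one sees by taking $S=Z$ and $S=Y$. Using $p_0=p_0^\perp$ again, we get \eqref{e:claim}.

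The fields $Z$ and $Y$ project to $X_1$ and $Y$, whose bracket vanishes at $y$. So $[Z,Y]_x$ is vertical, and it lies in the null plane $p_0$ only if it is zero. Now $\theta(Z)=\ii\,ru$, $\theta(Y)=0$ and $\iota_V\Omega=0$, while $\Omega(E_1,E_2+\ii E_3)=-\ii\,(*\Omega)(E_2+\ii E_3)$. Therefore, at $x$,
$$\theta([Z,Y])=-\Omega(X_1,Y)-\ii\,Y(ru)=\ii\,\bigl({*\Omega}+u\,\alpha-\dH u\bigr)(Y)\;.$$
As $p_0$ varies in $P_x$, the vectors $Y_x=E_2+\ii E_3$ span $\H_x$. The proposition follows.
\end{proof}

Equation \eqref{e:m} determines $\alpha$, so $\phi$ is $(-)$twistorial with respect to at most one Weyl connection. A rescaling multiplies both sides of \eqref{e:m} by $\kappa/k$.

\section{The four types of twistorial harmonic morphism} \label{s:class}

We return to the real-analytic category. Here are the four types of \cite[\S6]{PanWoo-sd}, each with its Weyl connection.

\medskip
\textbf{Type 1 (\cite{Bry}).} The map $\phi$ is a harmonic morphism and, near each point, some nowhere zero Killing field is tangent to its fibres. The Lee form of $D$ is $u^{-1}(\dif u-*\Omega)$.

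\medskip
\textbf{Type 2 (\cite{BaiEel}).} The map $\phi$ is horizontally homothetic (that is, $\dH u=0$), its fibres are geodesics, and $\H$ is integrable with umbilical leaves. Here $D$ is the Levi-Civita connection of $h$.

\medskip
\textbf{Type 3 (\cite{Pan-4to3}, \cite{PanWoo-exm}).} Locally, $\phi$ is the projection $\R\times N\to N$, and \eqref{e:g} holds with $u=\rho>0$ and $\theta=\dif\rho+A$, where $\rho$ is the coordinate on $\R$ and $A$ is a one-form on $N$. Thus
$$g=\rho\,h+\rho^{-1}(\dif\rho+A)^2\;,\qquad\text{and we require}\qquad\dif A=-*A\;.$$
Again $D$ is the Levi-Civita connection of $h$.

\medskip
\textbf{Type 4 (\cite{PanWoo-sd}, cf.\ \cite{Cal-sds}).} Locally, $\phi$ is the projection $\R\times N\to N$, and \eqref{e:g} holds with $u=e^\rho+c$ and $\theta=\dif\rho-\alpha$, where $c$ is a function on $N$ and $\alpha$ is the Lee form of $D$. Thus
$$\pm g=(e^\rho+c)\,h+\frac{(\dif\rho-\alpha)^2}{e^\rho+c}\;,\qquad\text{and we require}\qquad\dif\alpha-c*\alpha+*\dif c=0\;.$$

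\medskip
In types 3 and 4, either orientation of $N$ may be used, subject to \eqref{e:g}.

\begin{thm}[{\cite[Theorem 6.3]{PanWoo-sd}}] \label{thm:main}
Let $\phi:(M^4,g)\to(N^3,h)$ be as in Section \ref{s:facts}, and let $D$ be a Weyl connection on $N$. The following assertions are equivalent:

{\rm (i)} $\phi$ is a harmonic morphism which is $(-)$twistorial with respect to $D$;

{\rm (ii)} after a rescaling, $\phi$ is of type 1, 2, 3 or 4, and $D$ is the connection attached to that type.

One type serves for the whole of $M$. The rescaling is global, except that for type 2 it is made locally on $N$ if the Lee form of $D$ is not exact.
\end{thm}

In particular, the conformal factor on $M$ is constant along the fibres, and in types 2 and 3 the connection $D$ is the Levi-Civita connection of the rescaled metric on $N$.

\begin{proof}
(ii)$\Longrightarrow$(i). By Propositions \ref{prop:Bry} and \ref{prop:m}, and invariance under rescaling, it suffices to check for each type that $\Omega$ is basic and that \eqref{e:m} holds.

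In type 1, $\Omega$ is basic by hypothesis. For a vertical Killing field $K$ we have $0=(\Lie_Kg)|_\H=\pm K(u)\,h$. So $u$ is basic, and \eqref{e:m} is the definition of $\alpha$.

In type 2, the fibres being geodesic means that $\iota_V\dif(|u|^{-1/2}\theta)=0$. As $\dH u=0$, this gives $\iota_V\Omega=0$. Since $\H$ is integrable, $\Omega=0$, and \eqref{e:m} holds with $\alpha=0$.

In types 3 and 4 the form $\Omega$ equals $\dif A$ and $-\dif\alpha$, respectively, and $\dH\rho$ equals $-A$ and $\alpha$. Hence \eqref{e:m} reads
\begin{equation} \label{e:34}
-A=*\dif A\quad\text{(type 3)}\;,\qquad\dif c-c\,\alpha=-*\dif\alpha\quad\text{(type 4)}\;.
\end{equation}
These are exactly the equations required in the two types.

\smallskip
(i)$\Longrightarrow$(ii). Put $w=V(u)$. Then \eqref{e:m} becomes
\begin{equation} \label{e:du}
\dif u=w\,\theta+u\,\alpha+*\Omega\;.
\end{equation}
The operator $\Lie_V$ annihilates $\theta$, $\alpha$ and $*\Omega$, so applying it gives
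\begin{equation} \label{e:dw}
\dif w=V(w)\,\theta+w\,\alpha\;.
\end{equation}

If $w$ is identically zero, then $\Lie_Vg=0$ and $\phi$ is of type 1.

If $\Omega$ is identically zero, then locally $\theta=\dif t$. On each level set of $t$ we have $\alpha=\dif\log|u|$, so $\alpha$ is closed. Write $\alpha=\dif\log k$, locally if $\alpha$ is not exact, and rescale by $k$. Then $\alpha=0$, so $u$ is a function of $t$ by \eqref{e:du}. Thus $g$ is locally a warped product, and $\phi$ is of type 2.

Otherwise, by analyticity, there is a nonempty connected open set $U$ on which neither $w$ nor $\Omega$ has zeros. On $U$, put $a=V(w)/w$. By \eqref{e:dw}, the form $a\theta+\alpha=\dif\log|w|$ is closed; that is,
$$\dif a\wedge\theta=-(a\,\Omega+\dif\alpha)\;.$$
The left-hand side vanishes on $\H\times\H$ and the right-hand side is annihilated by $\iota_V$, so both are zero. The vanishing of the left-hand side gives $\dH a=0$. Applying $\Lie_V$ to the right-hand side gives $V(a)=0$. Hence $a$ is constant and, by analytic continuation,
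\begin{equation} \label{e:key}
\dif w=w\,(a\theta+\alpha)\qquad\text{on all of }M\;.
\end{equation}
Along any path this is a homogeneous linear differential equation for $w$, so $w$ has no zeros. After reversing the orientation of $N$ if necessary, we have $w>0$.

Suppose that $a=0$. Then $w$ is basic and $\alpha=\dif\log w$. Rescale with $k=w$ and $\kappa$ the sign of $u$, so that $w=1$, $\alpha=0$ and $u>0$. With $\rho=u$ and $A=-*\Omega$, equation \eqref{e:du} says that $\theta=\dif\rho+A$.

Suppose that $a\neq0$. Rescale with $k=1$ and $\kappa=a$; this leaves $w$ unchanged and makes $a=1$. With $\rho=\log w$, equation \eqref{e:key} says that $\theta=\dif\rho-\alpha$. Also $V(w)=w=V(u)$, so $c=u-w$ is basic, and $u=e^\rho+c$.

In both cases $V(\rho)=1$, so $(\rho,\phi):M\to\R\times N$ is a local diffeomorphism. As \eqref{e:m} takes the form \eqref{e:34}, the map $\phi$ is of type 3 in the first case and of type 4 in the second.
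\end{proof}

\begin{rem}
1) In the last two cases $\rho$ is strictly monotone on each fibre, so $(\rho,\phi)$ identifies the whole of $M$ with an open subset of $\R\times N$.

2) The rescaling for type 2 cannot always be made globally, so this part of the statement in \cite{PanWoo-sd} has to be read locally. Let $N=(\R/2\pi\mathbb{Z})\times\R^2$ be flat, with angular coordinate $s$. On $M=\R\times N$, take
$$\theta=\dif\rho-\dif s\;,\qquad u=e^\rho\bigl(2+\sin(\rho-s)\bigr)\;,\qquad\alpha=\dif s\;.$$
Then $\Omega=0$ and \eqref{e:m} holds. Here $w>0$ and $V(w)/w$ is not constant, which excludes types 1, 3 and 4 after any rescaling. A global rescaling to type 2 is excluded because $\alpha$ is not exact.
\end{rem}

For the self-dual case we use two classical facts. The distribution $\F$ is integrable if and only if $M$ is self-dual \cite{Pen}, \cite{AtHiSi}, and $\tG$ is integrable if and only if $D$ is Einstein--Weyl \cite{Hit}.

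\begin{cor}[{\cite[Corollary 6.4]{PanWoo-sd}}] \label{cor:sd}
Suppose that the assertions of Theorem \ref{thm:main} hold and that $M$ is self-dual. Then $D$ is Einstein--Weyl. In types 2 and 3 the rescaled metric on $N$ has constant curvature, and in type 2 both $M$ and $N$ are conformally flat.
\end{cor}
\begin{proof}
The map $\Phi$ is a surjective submersion, and its differential takes each $\F_p$ isomorphically onto $\tG_{\Phi(p)}$. So local sections of $\tG$ lift to $\Phi$-related sections of $\F$, and the integrability of $\F$ implies that of $\tG$. Hence $D$ is Einstein--Weyl. In types 2 and 3 this says that $h$ is Einstein and therefore, in dimension three, of constant curvature. In type 2, $g$ is then locally conformal to the product of $h$ with a line, which is conformally flat.
\end{proof}

\end{document}
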